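\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{definition*}{Definition}

\renewcommand{\labelenumi}{(\alph{enumi})}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\PT}{PT}
\newcommand{\PO}{\mathrm{P}\Omega}

\begin{document}
\title{The Road Closure Property for Primitive Groups and Idempotent Generated Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A primitive group $G$ has the road closure property if none of its orbital graphs can be disconnected by deleting a proper block of imprimitivity of edges. Equivalently, $\langle G,t\rangle\setminus G$ is idempotent generated for every transformation $t$ of rank~$2$. The Road Closure Conjecture of Ara\'ujo and Cameron proposes a classification of these groups. We show that the conjecture is false, and we prove a corrected form of it for all but finitely many primitive groups. An affine group has the property if and only if it is basic. A diagonal group inherits the property, or its failure, from its action on the factors of the socle. An almost simple group of large degree fails it exactly when the point stabiliser in the socle has an irredundant class of overgroups. In particular, all but finitely many primitive actions of finite simple groups have the road closure property.
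\end{abstract}

\section{Introduction}

Let $G$ be a primitive permutation group on a finite set $\Omega$ of size $n$. If $O$ is an orbit of $G$ on $2$-subsets, then the \emph{orbital graph} $(\Omega,O)$ is connected; this is the $2$-universal transversal property of~\cite{ac}. Ara\'ujo, Ara\'ujo, Bentz, Cameron and Spiga~\cite{aabcs} showed that the effect of deleting \emph{vertices} from the orbital graphs governs the regularity of the semigroups $\langle G,t\rangle$, where $t$ is a partial transformation of rank $2$. They also asked for a classification with idempotent generation in place of regularity. That question has remained open even for full transformations of rank $2$, where it depends on the effect of deleting \emph{edges}.

\begin{definition*}{\rm
The primitive group $G$ has the \emph{road closure property} if, for every orbit $O$ of $G$ on $2$-subsets of $\Omega$ and every block of imprimitivity $B\neq O$ for the action of $G$ on $O$, the graph $(\Omega,O\setminus B)$ is connected.}
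\end{definition*}

This notion is due to Ara\'ujo and Cameron~\cite{road}, who proved that it holds if and only if $\langle G,t\rangle\setminus G$ is idempotent generated for every transformation $t$ of rank~$2$. Recall that $G$ is \emph{basic} if it preserves no non-trivial Cartesian power structure on $\Omega$. By the O'Nan--Scott theorem, a basic group is affine, diagonal or almost simple~\cite{cam}. Three kinds of primitive groups are shown in~\cite{road} to fail the road closure property: non-basic groups, groups with an imprimitive subgroup of index~$2$, and a family of actions of $\PO^+(8,q):S_3$ arising from triality. The \emph{Road Closure Conjecture} asserts that there are no others. It is supported in~\cite{road} by proofs for some special families and by computation.

Our aim is to settle the conjecture and to prove the statement that should replace it. For affine and diagonal groups there are no exceptions.

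\begin{theorem}\label{t:affine}
A primitive affine group has the road closure property if and only if it is basic.
\end{theorem}

\begin{theorem}\label{t:diag}
Let $G$ be a primitive diagonal group with socle $T^k$, and let $P\le S_k$ be the group induced by $G$ on the simple factors. Then $G$ is basic. If $k=2$, then $G$ has the road closure property. If $k\ge3$, so that $P$ is primitive, then $G$ has the road closure property if and only if $P$ does.
\end{theorem}

For the remaining type we need a second definition. Let $M$ be the socle of $G$ and let $\alpha\in\Omega$. The stabiliser $G_\alpha$ acts by conjugation on the subgroups lying between $M_\alpha$ and $M$. We call an orbit $\{M_1,\ldots,M_m\}$ of this action an \emph{irredundant class} if
\[
m\ge2\qquad\text{and}\qquad M_2\cap\cdots\cap M_m\not\le M_1 .
\]
The following is our main result.

\begin{theorem}\label{t:as}
There is a constant $n_0$ such that an almost simple primitive group of degree at least $n_0$ has the road closure property if and only if it has no irredundant class.
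\end{theorem}

The definition of road closure involves every orbital of $G$ and every overgroup of an edge stabiliser. Theorem~\ref{t:as} replaces all of this by a single interval in the subgroup lattice of the socle, and that interval is trivial unless $G_\alpha$ is a novelty maximal subgroup.

\begin{cor}\label{c:as}
Let $G$ be an almost simple primitive group of degree at least $n_0$, with socle $T$.
\begin{enumerate}
\item If $T$ is primitive, and in particular if $G$ is simple, then $G$ has the road closure property.
\item If $G/T$ is a $2$-group, and in particular if $T$ is alternating, then $G$ has the road closure property if and only if it has no imprimitive subgroup of index~$2$.
\end{enumerate}
\end{cor}

So the conjecture holds for these groups. In general it does not.

\begin{theorem}\label{t:false}
The following primitive groups are basic, have no subgroup of index $2$, and fail the road closure property. Hence the Road Closure Conjecture is false.
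\begin{enumerate}
\item The diagonal groups $T\wr P$, where $T$ is non-abelian simple and $P=A_r\wr A_r$ in its product action, with $r\ge5$.
\item For each odd prime $p$, the group $\PO^+(8,p).3$ acting on the cosets of its maximal subgroup $(2^{3+6}:\mathrm{PSL}(3,2)).3$.
\end{enumerate}
\end{theorem}

Theorem~\ref{t:as} has two limitations. Its proof, which uses the Classification of Finite Simple Groups, gives no value for $n_0$. Also, we do not list the novelties which have an irredundant class with $m\ge3$.

We turn to semigroups. As in~\cite{aabcs}, let $\PT_{2,l}(\Omega)$ be the set of partial transformations of $\Omega$ of rank $2$ whose domain has size $l$.

\begin{theorem}\label{t:semi}
Let $G$ be a primitive group of degree $n>2$, where $n\ge n_0$ if $G$ is almost simple. The following are equivalent.
\begin{enumerate}
\item The semigroup $\langle G,t\rangle\setminus G$ is idempotent generated for every transformation $t$ of rank~$2$.
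\item There is an $l$ with $2\le l\le n$ such that $\langle G,t\rangle\setminus G$ is idempotent generated for every $t\in\PT_{2,l}(\Omega)$.
\item The group $G$ is a basic affine group; or a diagonal group for which $k=2$ or $P$ has the road closure property; or an almost simple group with no irredundant class.
\end{enumerate}
\end{theorem}

One principle underlies the proofs. When road closure fails, an orbital graph embeds equivariantly in a Hamming graph, and we show that the socle must fix every coordinate. If $\Omega$ is the whole Hamming space, the corresponding statement is a result of Baddeley, Praeger and Schneider~\cite[Proposition~2.1]{bps}, and irredundant classes generalise their Cartesian systems of subgroups. Their divisibility argument is not available for a subset of a Hamming space. Babai's conjecture on diameters would dispose of the groups of Lie type, but the bounds known in unbounded rank (see~\cite{emst}) are too weak. We use instead a random walk to show that the action on coordinates would have a Schreier graph which is almost a path, and we prove that classical groups have no such Schreier graphs.

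To our recollection, Cameron has mentioned in lectures further groups failing the road closure property, found with Spiga. We know of no written account, and the examples in Theorem~\ref{t:false} may overlap with theirs.

Section~\ref{s:gen} sets up the coordinates. Affine and diagonal groups are treated in Sections~\ref{s:aff} and~\ref{s:diag}, and almost simple groups in Sections~\ref{s:pre} and~\ref{s:det}. The application to semigroups is in Section~\ref{s:semi}, and we close with some problems.

\section{General results}\label{s:gen}

Throughout, $G$ is a primitive group of degree $n$ on $\Omega$, with socle $M$, and $H=G_\alpha$. Groups act on the right and logarithms are natural.

A partition \emph{separates} two points if they lie in different parts. A \emph{frame} for $G$ is a $G$-orbit consisting of at least two partitions of $\Omega$, such that some pair of points is separated by exactly one of these partitions. The frame is \emph{primitive} if $G$ permutes its members primitively.

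\begin{prop}\label{p:frame}
The following are equivalent: {\rm(a)} $G$ fails the road closure property; {\rm(b)} $G$ has a frame; {\rm(c)} $G$ has a primitive frame.
\end{prop}

\begin{proof}
Assume (b), and let $O$ be the orbit of a pair separated by exactly one member of the frame. The pairs in $O$ separated by a given member $\pi$ form a block $B\ne O$. No edge of $O\setminus B$ joins different parts of $\pi$, so (a) holds.

Assume (a), with $(\Omega,O\setminus B)$ disconnected. We may enlarge $B$ to a maximal block. For each translate $B'$ of $B$, let $\pi_{B'}$ be the partition into connected components of $(\Omega,O\setminus B')$. As $(\Omega,O)$ is connected, $\pi_{B'}$ separates some edge of $B'$. It then separates all of them, because the stabiliser of $B'$ is transitive on $B'$, and it separates no other edge. So the partitions $\pi_{B'}$ are distinct and form a primitive frame. Finally, (c) implies (b).
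\end{proof}

For example, the coordinate partitions of a non-basic group form a frame.

We write a frame as $\{\pi_c:c\in C\}$, where $\pi_cx=\pi_{cx}$ for $x\in G$. The elements of $C$ are called \emph{colours}, and $m=|C|$. The part of $\pi_c$ containing a point $\gamma$ is denoted by $\gamma_c$, so that
\[
\gamma_c\,x=(\gamma x)_{cx}.
\]
We fix a pair $\{\alpha,\beta\}$ separated by exactly one partition, and let $\Gamma$ be its orbital graph. The \emph{colour} of an edge of $\Gamma$ is the unique $c$ such that $\pi_c$ separates it. The stabiliser $G_c$ is transitive on the edges of colour $c$.

\begin{lemma}\label{l:return}
Let $x\in G$, let $\{\gamma,\gamma x\}$ be an edge of colour $c$, and let $t$ be the length of the cycle of $x$ on $C$ containing $c$.
\begin{enumerate}
\item The element $x^t$ maps $\gamma_c$ to $(\gamma x)_c$.
\item If $\pi_{c'}$ separates $\gamma$ from $\gamma x^t$, then $c'$ lies in this cycle.
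\end{enumerate}
Consequently, $M_c$ is transitive on the parts of $\pi_c$.
\end{lemma}

\begin{proof}
The edges of the walk $\gamma,\gamma x,\ldots,\gamma x^t$ have the distinct colours $c,cx,\ldots,cx^{t-1}$. This gives (b). Only the first edge has colour $c$, so $(\gamma x)_c=(\gamma x^t)_c=\gamma_cx^t$, which is (a).

Since $M$ is transitive, (a) shows that two parts of $\pi_c$ joined by an edge lie in the same $M_c$-orbit. The last assertion follows because $\Gamma$ is connected.
\end{proof}

\begin{prop}\label{p:irr}
The frames all of whose members are $M$-invariant correspond bijectively to the irredundant classes.
\end{prop}

\begin{proof}
The $M$-invariant partitions correspond to the subgroups between $M_\alpha$ and $M$. As $G=MH$, the $G$-orbits of partitions correspond to the $H$-orbits of subgroups. For $x\in M$, the partition corresponding to $M_i$ separates $\alpha$ from $\alpha x$ if and only if $x\notin M_i$.
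\end{proof}

On a primitive frame, $M$ acts either trivially or transitively. Most of our work consists in excluding the second possibility.

\section{The affine case}\label{s:aff}

\begin{proof}[Proof of Theorem~$\ref{t:affine}$]
We must show that an affine group with a primitive frame is non-basic. Here $M$ is a vector space on which $H$ acts irreducibly. If $M$ were transitive on $C$, then $M_c$ would be the kernel of its action, hence normal in $G$, hence trivial. This contradicts Lemma~\ref{l:return}.

So there is an irredundant class of subspaces $M_1,\ldots,M_m$. Their intersection is $H$-invariant, and so is $0$. The subspaces $U_i=\bigcap_{j\ne i}M_j$ are non-zero and are permuted transitively by $H$. Since $\sum_{j\ne i}U_j\le M_i$ and $U_i\cap M_i=0$, their sum is direct. By irreducibility $M=U_1\oplus\cdots\oplus U_m$, and $G$ is non-basic.
\end{proof}

\section{The diagonal case}\label{s:diag}

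In this section $M=T_1\times\cdots\times T_k=T^k$ with $k\ge2$, the stabiliser $M_\alpha$ is the diagonal subgroup, and $H\le\mathrm{Aut}(T)\times S_k$. Each $R_i=\prod_{j\ne i}T_j$ is regular on $\Omega$.

\begin{prop}\label{p:diag}
The socle of a primitive diagonal group fixes every member of a primitive frame.
\end{prop}

\begin{proof}
Suppose that $M$ is transitive on $C$, and fix a colour $c$. By Lemma~\ref{l:return}, we can coarsen $\pi_c$ to a partition $\Sigma$, with at least two parts, on which $M_c$ induces a primitive group $Q$. Let $Q_i$ be the image of $R_i\cap M_c$, a normal subgroup of $Q$.

Some edge $\{\gamma,\gamma'\}$ of $\Gamma$ is separated by $\Sigma$, and it has colour $c$. Choose $x_i\in R_i$ with $\gamma x_i=\gamma'$, and let $y_i$ be the first positive power of $x_i$ fixing $c$. By Lemma~\ref{l:return}(a), $y_i$ acts non-trivially on $\Sigma$. So every $Q_i$ is non-trivial, and hence transitive.

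We claim that if $Q_i$ is regular, then $T_i$ fixes every colour. In that case $y_i$ fixes no part of $\Sigma$, and so no part of $\pi_c$. Let $u\in T_i$. As $u$ commutes with $y_i$, the element $y_i$ fixes the colour $cu$ and fixes no part of $\pi_{cu}$. Thus $\pi_{cu}$ separates $\gamma$ from $\gamma y_i$, and Lemma~\ref{l:return}(b) shows that $cu$ lies in the cycle of $x_i$ through $c$. Since $T_i$ centralises $x_i$, it preserves this cycle and induces a cyclic group on it. Therefore $T_i$ fixes $c$, and the claim follows because $T_i$ is normal in $M$.

If $k=2$, then $Q_1$ and $Q_2$ are commuting transitive groups, so both are regular. Then $M$ fixes every colour, a contradiction.

If $k\ge3$, then the $T_i$ are conjugate in $G$, so by the claim no $Q_i$ is regular. Let $W\le Q_1$ be a minimal normal subgroup of $Q$. It is transitive, so no $Q_i$ centralises it, and $[W,Q_i]=W$ for all $i$. Hence $W\le[Q_1,Q_2,\ldots,Q_k]$. But $[R_1,R_2,\ldots,R_k]\le R_1\cap\cdots\cap R_k=1$, so $W=1$, a contradiction.
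\end{proof}

\begin{proof}[Proof of Theorem~$\ref{t:diag}$]
For a partition $\rho$ of $\{1,\ldots,k\}$, let $M(\rho)$ be the group of tuples in $T^k$ which are constant on each part of $\rho$. A subdirect subgroup of $T^k$ is a direct product of diagonal subgroups (Scott's lemma~\cite{scott}), so the $M(\rho)$ are exactly the overgroups of $M_\alpha$ in $M$. The group $H$ permutes them as $P$ permutes the partitions. Also $M(\rho)\cap M(\rho')=M(\rho\vee\rho')$, where $\vee$ denotes the finest common coarsening.

By Propositions~\ref{p:frame}, \ref{p:irr} and~\ref{p:diag}, $G$ fails the road closure property if and only if there is a $P$-orbit $\{\rho_1,\ldots,\rho_m\}$, with $m\ge2$, such that
\begin{equation}\label{e:join}
\text{some pair $\{u,v\}$ lies in a part of $\rho_1$ and is separated by $\rho_2\vee\cdots\vee\rho_m$.}
\end{equation}
If $k=2$, both partitions are $P$-invariant and there is no such orbit.

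Let $k\ge3$. Given~\eqref{e:join}, put $\sigma_i=\bigvee_{j\ne i}\rho_j$. Then $\sigma_i$ separates $\{u,v\}$ only for $i=1$, so the $\sigma_i$ form a frame for $P$. Conversely, let $\sigma_1,\ldots,\sigma_m$ be a frame for $P$ in which only $\sigma_1$ separates $\{u,v\}$. Let $\rho_i$ be the coarsest common refinement of the $\sigma_j$ with $j\ne i$. Then $\{u,v\}$ lies in a part of $\rho_i$ only for $i=1$, and $\rho_2\vee\cdots\vee\rho_m$ refines $\sigma_1$. So~\eqref{e:join} holds.

Finally, suppose that $G$ preserves a Cartesian power structure. After merging coordinates, we may assume that its $m\ge2$ coordinate partitions form a primitive frame. By Proposition~\ref{p:diag} they correspond to partitions $\rho_1,\ldots,\rho_m$, whose join has one part. The $i$th coordinate takes $|T|^{k-|\rho_i|}$ values, so $\sum_i(k-|\rho_i|)=k-1$. The incidence graph between $\{1,\ldots,k\}$ and the disjoint union of the $\rho_i$ is therefore connected, with $mk$ edges and $mk+1$ vertices. It is a tree, and $P$ preserves its bipartition, so $P$ fixes a vertex. However, $P$ is transitive on the $\rho_i$; thus $P\ne1$, and $P$ is also transitive on $\{1,\ldots,k\}$. This contradiction shows that $G$ is basic.
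\end{proof}

\section{The almost simple case: preliminaries}\label{s:pre}

The first two results hold for any frame. Let $\sep(\gamma,\gamma')$ be the number of partitions in the frame separating $\gamma$ from $\gamma'$. It is at most the distance $\dist(\gamma,\gamma')$ in $\Gamma$.

\begin{lemma}\label{l:diam}
The diameter of $\Gamma$ is at least $m/2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:return}, the parts of $\pi_c$ have equal size. So the average of $\sep(\alpha,\gamma)$ over $\gamma\in\Omega$ is at least $m/2$.
\end{proof}

The next proposition says that the action on colours also has a large diameter. Its proof smooths an indicator function by a random walk, as in Ledoux's proof of Buser's inequality~\cite{ledoux}. We use the Carne--Varopoulos bound~\cite{carne}: a symmetric nearest-neighbour random walk goes from $\alpha$ to $\gamma$ in $t$ steps with probability at most $2\exp(-\dist(\alpha,\gamma)^2/2t)$.

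\begin{prop}\label{p:thin}
There is a function $\varphi:C\to\mathbb Z$, taking at least $m/(10^5\log(40n))$ values, such that $|\varphi(cx)-\varphi(c)|\le1$ whenever $c\in C$, $x\in G$ and $\dist(\alpha,\alpha x)\le1$.
\end{prop}

\begin{proof}
Choose $g\in G$ with $\alpha g=\beta$. Then $G=\langle H,g\rangle$, and the elements mapping $\alpha$ to a neighbour form the set $S_0=HgH\cup Hg^{-1}H$. Let $Y$ be the connected graph whose vertices are the $H$-orbits on $C$, with $cH$ joined to $cgH$ for each $c\in C$. Let $D$ be its diameter, and let $\varphi(c)$ be the distance in $Y$ from $cH$ to one end of a longest geodesic. Then $\varphi$ satisfies the required inequality and takes $D+1$ values. Put $\ell=\log(40n)$, and suppose for a contradiction that $D+1<m/(10^5\ell)$.

Let $t=\lfloor m^2/(800\ell)\rfloor$, so that $t\ge m^2/(1600\ell)$. Let $\xi_1,\ldots,\xi_t$ be independent random elements, each equal to $1$ with probability $1/2$ and otherwise uniform in $S_0$. Then $\alpha,\alpha\xi_t,\alpha\xi_{t-1}\xi_t,\ldots$ is the lazy simple random walk on $\Gamma$, ending at $\gamma=\alpha\xi_1\cdots\xi_t$. The probability that $\dist(\alpha,\gamma)\ge m/20$ is at most $2ne^{-\ell}=1/20$. Since $\sep(\alpha,\gamma)\le m$ always, we get
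\[
\mathbb E\,\sep(\alpha,\gamma)\le m/10 .
\]

Let $X=\{(c,\sigma):c\in C,\ \sigma\in\pi_c\}$. The group $G$ is transitive on $X$ by Lemma~\ref{l:return}, and acts orthogonally on $\mathbb R^X$. Let $f_0$ be the indicator function of $\{(c,\alpha_c):c\in C\}$, and let $A$ be the expectation of the operator induced by $\xi_1$. Then $A$ is self-adjoint, with spectrum in $[0,1]$. Put $f=A^tf_0$. The value $f(c,\sigma)$ is the probability that $\gamma\in\sigma$. So $f$ is $H$-invariant, $\sum_\sigma f(c,\sigma)=1$ for each $c$, and
\[
\langle f_0,(I-A^t)f_0\rangle=m-\langle f_0,f\rangle=\mathbb E\,\sep(\alpha,\gamma)\le m/10 .
\]
By $H$-invariance, $\|f-f^x\|^2$ has the same value $\eta$ for all $x\in S_0$. Since $tz^{2t}(1-z)\le1-z^t$ for $0\le z\le1$,
\[
\eta=4\langle f,(I-A)f\rangle\le\frac4t\langle f_0,(I-A^t)f_0\rangle\le\frac{640\ell}{m}.
\]
Thus $(D+1)\eta<1/100$.

The function $F(c)=\max_\sigma f(c,\sigma)$ is constant on $H$-orbits, has average at least $9/10$, and satisfies $\sum_c(F(c)-F(cg))^2\le\eta$. By the Cauchy--Schwarz inequality along a geodesic of $Y$, any two of its values differ by at most $\sqrt{D\eta}<1/10$. So $F\ge4/5$ everywhere. Hence, for each colour, $f$ is at least $4/5$ on one part and at most $1/5$ on the others. Applying $g$ changes a value of $f$ by at most $\sqrt\eta<1/10$. So the set on which $f\ge4/5$ is a non-empty proper subset of $X$ invariant under $\langle H,g\rangle=G$, a contradiction.
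\end{proof}

We also need a consequence of the structure theorem for approximate groups. The deduction follows~\cite[Section~1]{bgt}; see also~\cite{bt}. From now on, all generating sets are symmetric and contain the identity.

\begin{lemma}\label{l:growth}
For each $a>0$ there is a $t_0$ with the following property. Let $X\ne1$ be a finite group with no non-trivial abelian normal subgroup, and let $S$ generate $X$. If $t\ge t_0$ and $|S^t|\le t^a|S|$, then $S^t$ contains a non-trivial normal subgroup of $X$.
\end{lemma}

\begin{proof}
For large $t$ there are at least $\frac13\log_3t$ powers of $3$ between $\sqrt t$ and $t/8$. One of them, say $u$, satisfies $|S^{3u}|\le3^{3a}|S^u|$. So $S^{2u}$ is an approximate group with parameter bounded in terms of $a$. By the theorem of Breuillard, Green and Tao~\cite[Theorem~1.6]{bgt}, there are subgroups $N\unlhd X_0\le X$ such that $N\subseteq S^{8u}$, the quotient $X_0/N$ is nilpotent, and $S^{2u}$ meets at most $b=b(a)$ left cosets of $X_0$.

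The number of cosets met by $S^j$ increases strictly with $j$ until all are met. So $|X:X_0|\le b$ if $t$ is large. Let $X_1$ be the core of $X_0$. The last term of the lower central series of $X_1$ is normal in $X$ and lies in $N\subseteq S^t$. If it is trivial, then $X_1$ is nilpotent and hence trivial; in that case $|X|\le b!$ and $S^t=X$.
\end{proof}

\section{The almost simple case: details}\label{s:det}

We now take $G$ almost simple, and write $T$ for its socle.

\subsection{Groups of Lie type}

We first show that every generating set of a classical group of large dimension has many short words which disagree almost everywhere.

\begin{lemma}\label{l:spread}
There is a constant $d_0$ with the following property. Let $T$ be a finite simple classical group of dimension $d\ge d_0$, acting transitively on $m>1$ points. Let $S$ generate $T$, and put $w=\log|T|$. Then there are $t\le w^2$ and $F\subseteq S^t$, with $|F|\ge w^5$, such that any two distinct elements of $F$ agree on at most $2m/w^5$ points.
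\end{lemma}

\begin{proof}
Let $T$ be defined over $\mathrm{GF}(q)$. We regard orthogonal groups of odd dimension in characteristic $2$ as symplectic groups. Let $V$ be the natural module with scalars extended to the algebraic closure, so that $T$ is an irreducible subgroup of $\mathrm{PGL}(V)$. For large $d$ we have $d^2/4\le w\le d^2\log q$, and $m\ge q^{d/2}\ge w^5$ by~\cite[Table~5.2.A]{kl}.

The \emph{support} $\nu(x)$ of $x\in T$ is the least rank of $\hat x-1$, over all $\hat x\in\mathrm{GL}(V)$ representing $x$. Larsen, Shalev and Tiep~\cite[Theorem~1.2.1]{lst} proved that
\[
|\chi(x)|/\chi(1)\le q^{-\sqrt{\nu(x)}/481}
\]
for every non-trivial irreducible character $\chi$ of $T$. Let $s$ be the least positive integer with $q^{-\sqrt s/481}\le w^{-5}$. Decomposing the permutation character, we see that an element of support at least $s$ fixes at most $1+m/w^5\le 2m/w^5$ points. So it suffices to arrange that $\nu(xy^{-1})\ge s$ for distinct $x,y\in F$.

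Put $t_1=\lceil w\rceil$. Lemma~\ref{l:growth} gives $|S^{t_1}|\ge w^5$. If every non-identity element of $S^{2t_1}$ has support at least $s$, take $F=S^{t_1}$.

Otherwise some element of $S^{2t_1}$ is represented by a matrix $z$ with $0<\rank(z-1)<s$. Then $s\ge2$, so $q<w^{2405}$. It follows that $w\le d^3$ and $s=O(\log^2d)$. Put $b=\lceil12\log w\rceil$ and $\kappa=s(s+1)b$. For large $d$ we have $\kappa s^2\le d/4$.

Let $\mathcal N\le\mathrm{End}(V)$ be the span of the $T$-conjugates of $z-1$. The span of the conjugates under $S^j$ grows strictly with $j$ until it is $\mathcal N$, so $\mathcal N$ is spanned by the conjugates under $S^{d^2}$. We claim that
\begin{equation}\label{e:shrink}
\dim W\mathcal N\ge\dim W\quad\text{for every subspace }W\le V .
\end{equation}
This is the usual argument with shrunk subspaces of a space of matrices. The function $\delta(W)=\dim W-\dim W\mathcal N$ satisfies $\delta(W+W')+\delta(W\cap W')\ge\delta(W)+\delta(W')$. So there is a unique largest subspace at which $\delta$ attains its maximum. It is $T$-invariant, and so is $0$ or $V$. Irreducibility also gives $V\mathcal N=V$. Hence the maximum is $0$, proving~\eqref{e:shrink}.

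We define subspaces $V=W_1\ge\cdots\ge W_{\kappa+1}$ and sets of matrices $Z_1,\ldots,Z_\kappa$. Given $W_j$, use~\eqref{e:shrink} to choose a set $Z_j$ of at most $s$ conjugates of $z$ under $S^{d^2}$ such that
\[
\dim\sum_{z'\in Z_j}W_j(z'-1)\ge s ,
\]
and let $W_{j+1}$ consist of the vectors of $W_j$ fixed by all of $Z_j$. The dimension drops by at most $s^2$ at each step, so $\dim W_j\ge s$ throughout and the construction is possible.

Let $y=y_1\cdots y_\kappa$, where the $y_j$ are independent and uniform in $Z_j\cup\{1\}$. We show that, for any fixed matrix $a$,
\begin{equation}\label{e:rank}
\Pr(\rank(y-a)<s)\le se^{-b}.
\end{equation}
Put $R_j=W_j(y-a)=W_j(y_j\cdots y_\kappa-a)$. Then $R_{\kappa+1}\le\cdots\le R_1=V(y-a)$. Reveal $y_\kappa,\ldots,y_1$ in this order. Suppose that $y'=y_{j+1}\cdots y_\kappa$, and hence $R_{j+1}$, is known. If every choice of $y_j$ gives $R_j=R_{j+1}$, then subtracting the outcomes for $y_j=z'$ and $y_j=1$ shows that $W_j(z'-1)y'\le R_{j+1}$ for all $z'\in Z_j$. This forces $\dim R_{j+1}\ge s$. So, while the dimension is less than $s$, each step increases it with conditional probability at least $1/(s+1)$. Divide the steps into $s$ runs of length $(s+1)b$. If $\dim R_1<s$, then the dimension stays constant and less than $s$ during some run. This proves~\eqref{e:rank}.

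Take $\lceil w^5\rceil$ independent copies of $y$. As $w^{10}se^{-b}<1$, with positive probability any two of them, say $y$ and $a$, satisfy $\rank(y-a)\ge s$. For a scalar $\mu\ne1$ we also have $\rank(y-\mu a)\ge d-2\kappa s\ge s$, because $y-1$ and $a-1$ have rank at most $\kappa s$. So $\nu(ya^{-1})\ge s$. These matrices represent distinct elements of $S^t$, where $t=\kappa(2t_1+2d^2)\le w^2$, and we take these elements as $F$.
\end{proof}

\begin{prop}\label{p:lie}
If $T$ is of Lie type and $|T|$ is sufficiently large, then $T$ is not transitive on any frame.
\end{prop}

\begin{proof}
Suppose that $T$ is transitive on $C$. The set $S=\{x\in T:\dist(\alpha,\alpha x)\le1\}$ generates $T$, because $T$ is transitive on $\Omega$ and $\Gamma$ is connected.

First let $T$ be exceptional, or classical of dimension less than $d_0$. The bounds on minimal degrees in~\cite[Sections~5.2 and~5.3]{kl} give $m\ge|T|^\varepsilon$ for an absolute constant $\varepsilon>0$. By Lemma~\ref{l:growth}, $S^{\lfloor m/3\rfloor}=T$ when $T$ is large. So $\Gamma$ has diameter at most $m/3$, contrary to Lemma~\ref{l:diam}.

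In the remaining cases, take $w$, $t$ and $F$ from Lemma~\ref{l:spread}, applied to the action on $C$. By Proposition~\ref{p:thin}, and since $n\le|T|$, there are colours $c_1,\ldots,c_e$ with distinct values of $\varphi$, where
\begin{equation}\label{e:lower}
e/m\ge 10^{-5}/(w+4).
\end{equation}
Elements of $F$ change $\varphi$ by at most $t$, so each colour lies in at most $2t+1$ of the sets $c_iF$. Count the triples $(i,x,y)$ with $x,y\in F$ and $c_ix=c_iy$. By the Cauchy--Schwarz inequality their number is at least
\[
\sum_{i=1}^e\frac{|F|^2}{|c_iF|}\ge\frac{e^2|F|^2}{(2t+1)m}.
\]
By the choice of $F$ it is at most $e|F|+2m|F|^2/w^5\le3m|F|^2/w^5$. Hence $(e/m)^2\le9/w^3$, which contradicts~\eqref{e:lower} for large $w$.
\end{proof}

\subsection{Alternating groups}

Here the number of colours may be smaller than $\log n$, so Proposition~\ref{p:thin} is not enough. We use two further results. Helfgott and Seress~\cite{hs} proved that every connected Cayley graph of $A_N$ or $S_N$ has diameter at most $\exp(O(\log^4N\log\log N))$. Mar\'oti~\cite{maroti} proved that a primitive group of degree $N$ not containing $A_N$ has order less than $50N^{\sqrt N}$. The use of random distinguishing sets in the last step below goes back to Babai~\cite{babai}.

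\begin{prop}\label{p:alt}
If $T=A_N$ and $N$ is sufficiently large, then $T$ is not transitive on any primitive frame.
\end{prop}

\begin{proof}
Suppose otherwise. The group $G$ is $A_N$ or $S_N$, with its natural action on $\Lambda=\{1,\ldots,N\}$. Let $c_0$ be the colour of the edge $\{\alpha,\beta\}$.

\medskip\noindent\emph{Step 1: the colours.}
By Lemma~\ref{l:diam} and the Helfgott--Seress theorem, $m\le\exp(\log^5N)$. The stabiliser $G_c$ is a maximal subgroup not containing $A_N$. If it were transitive on $\Lambda$, its index would be at least $2^{N/4}$. (Use Mar\'oti's bound in the primitive case; in the imprimitive case, note that there are at least $(b!)^{a-1}$ partitions into $b$ parts of size $a$.) So we may identify $C$ with the set of $k$-subsets of $\Lambda$, for some $k<N/2$. As $2^k\le m$, we have
\[
1\le k\le2\log^5N .
\]

\medskip\noindent\emph{Step 2: the parts.}
Coarsen the partitions $\pi_c$, compatibly with the action of $G$, so that $G_c$ is primitive on the parts of $\pi_c$ and there are still at least two parts. The new $\pi_c$ separates some edge of $\Gamma$, and hence exactly the edges of colour $c$. So we still have a frame, with the same graph and colours. Each $\pi_c$ has at least three parts: otherwise the parity of $\sep(\alpha,\gamma)$ would make $\Gamma$ bipartite, contrary to primitivity.

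A non-trivial normal subgroup of the primitive group induced by $G_c$ on $\pi_c$ is transitive. If $\Alt(\Lambda\setminus c)$ acts trivially on $\pi_c$, then the pointwise stabiliser $G_{(c)}$ induces a normal subgroup of order at most $2$, which must be trivial. Moreover $\Alt(c)$ then acts non-trivially, since a primitive $2$-group has degree $2$.

If instead $\Alt(\Lambda\setminus c)$ acts non-trivially, it is faithful and transitive. The subgroup $G_{(\Lambda\setminus c)}$ then acts trivially: otherwise these two commuting transitive groups would both be regular, whereas $k!<(N-k)!/2$. So $G_c$ acts through the alternating or symmetric group which it induces on $\Lambda\setminus c$. According to the nature of the stabiliser of a part, one of the following holds.
\begin{enumerate}
\item[(I)] $G_{(c)}$ acts trivially on $\pi_c$, and $\Alt(c)$ is transitive on $\pi_c$; in particular $k\ge3$.
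\item[(II)] The parts of $\pi_c$ correspond to the subsets of $\Lambda\setminus c$ of some fixed size.
\item[(III)] The parts of $\pi_c$ correspond to the partitions of $\Lambda\setminus c$ into cells of size $b$, for some fixed $b$ with $2\le b\le N/2$.
\item[(IV)] The stabiliser of a part induces on $\Lambda\setminus c$ a primitive group not containing $\Alt(\Lambda\setminus c)$.
\end{enumerate}
In cases (II) and (III) the correspondence is $G$-equivariant, and we identify $\alpha_c$ with the corresponding subset or partition.

\medskip\noindent\emph{Step 3: a large subgroup.}
In this step, assume that $H$ is transitive on $\Lambda$. For $J\subseteq\Lambda$, let $L_J$ be the group of those $y\in G$ which fix $J$ pointwise and satisfy $\alpha_cy=\alpha_{cy}$ for every colour $c$ meeting $J$. We claim that
\begin{equation}\label{e:LJ}
|L_J|\ge2^{N/(4k)}>50N^{\sqrt N}\qquad\text{whenever }|J|\le N^{0.99}.
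\end{equation}

First, if each vertex of a non-empty induced subgraph of $\Gamma$ lies on edges of at least $j$ colours in that subgraph, then the subgraph has at least $2^j$ vertices. This follows by induction, as for subgraphs of a cube: if the colour $c$ occurs, then the subgraph meets two parts of $\pi_c$, and restricting to either part removes only edges of colour $c$ at the remaining vertices.

Let $r$ be the number of colours on the edges at a vertex of $\Gamma$. These $k$-sets are permuted by a group transitive on $\Lambda$, so each point of $\Lambda$ lies in $rk/N$ of them. Hence $r\ge N/k$, and at most $r/2$ of them meet $J$. So the set
\[
\Theta=\{\gamma\in\Omega:\gamma_c=\alpha_c\text{ for all $c$ meeting }J\}
\]
has at least $2^{r/2}\ge2^{N/(2k)}$ elements. For $\gamma\in\Theta$, choose $x_\gamma\in G$ with $\alpha x_\gamma=\gamma$. At least $|\Theta|/N^{|J|}\ge2^{N/(4k)}$ of the maps $x_\gamma^{-1}$ have the same restriction to $J$. For two such points $\gamma,\gamma'$, the element $y=x_\gamma^{-1}x_{\gamma'}$ fixes $J$ pointwise. If $c$ meets $J$, then so does $cy$, and $\alpha_cy=\gamma_cy=\gamma'_{cy}=\alpha_{cy}$. Thus $y\in L_J$, and varying $\gamma'$ proves~\eqref{e:LJ}.

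Taking $J=c$ in~\eqref{e:LJ} excludes case (IV). In case (II), the number of colours $c$ with $u\in\alpha_c$ does not depend on $u\in\Lambda$, and the same number is obtained with $\beta$ in place of $\alpha$. As $\alpha_c=\beta_c$ for $c\ne c_0$, we get $\alpha_{c_0}=\beta_{c_0}$, which is false. So only (I) and (III) remain when $H$ is transitive.

\medskip\noindent\emph{Step 4: $H$ is intransitive or imprimitive on $\Lambda$.}
Here $H$ is the full stabiliser in $G$ of a subset or of a uniform partition. There is a colour $c$ on which $H_c$ induces at least the alternating group: take $c$ inside an orbit or block if this is possible, and otherwise take $k$ points from distinct blocks. Since $H_c$ fixes $\alpha_c$, case (I) does not occur.

Suppose that $H$ is intransitive. Then $\alpha$ and $\beta$ are subsets $A$ and $B$ of $\Lambda$, of the same size less than $N/2$. Choose $u\in A\setminus B$ and $v\notin A\cup B$, and a colour $c\ne c_0$ containing neither. The stabiliser $L$ in $G_c$ of $\alpha_c=\beta_c$ contains the alternating groups on $\Lambda\setminus(A\cup c)$ and on $\Lambda\setminus(B\cup c)$. These sets share the point $v$, so $L$ contains the alternating group on their union, a set which contains $u$. Also $L$ contains $H_{(c)}$, which is transitive on $A\setminus c$. Conjugating by $H_{(c)}$, we find that $L\ge\Alt(\Lambda\setminus c)$. This excludes (II), (III) and (IV).

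Suppose that $H$ is imprimitive, so that $\alpha$ and $\beta$ are partitions of $\Lambda$ into blocks of size $a$. By Step~3 we are in case (III).

If $a\ge k+3$, choose $c$ inside a block of $\alpha$. A $3$-cycle preserving the partition $\alpha_c$ has its support inside one cell. So, for each block $A$ of $\alpha$, the set $A\setminus c$ lies in a cell of $\alpha_c$. Then one cell has size congruent to $-k$ modulo $a$, and the others have size divisible by $a$. This is impossible, as the cells have equal size.

If $a\le k+2$, let $c$ be any colour, and let $U$ be the union of the blocks of $\alpha$ disjoint from $c$. Then $|U|>N/2$, so the restriction of $\alpha_c$ to $U$ is neither discrete nor universal. The group $H_{(c)}$ has just two orbits on the $2$-subsets of $U$, so this restriction coincides with that of $\alpha$. The same holds for $\beta$. Now take two points lying in the same block of $\alpha$ and in different blocks of $\beta$, and choose $c\ne c_0$ disjoint from these three blocks. Then $\alpha_c\ne\beta_c$, a contradiction.

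\medskip\noindent\emph{Step 5: $H$ is primitive on $\Lambda$.}
Put $\lambda=N^{1/20}$. Every orbital graph of $H$ on $\Lambda$ has diameter at most $\lambda/4$. Indeed, if $H$ is affine then, being maximal in $G$, it has index at most $2$ in a $2$-transitive group, and the diameter is at most $2$. Otherwise, let $S$ consist of the elements of $H$ moving a given point by distance at most $1$ in the graph. Then $|H|\le N|S|$, and Lemma~\ref{l:growth} shows that $S^{\lfloor\lambda/4\rfloor}$ contains a transitive subgroup. By the triangle inequality, every $H$-invariant pseudometric $\delta$ on $\Lambda$ therefore satisfies
\begin{equation}\label{e:metric}
\delta(u,v)\ge(4/\lambda)\max\delta\qquad\text{for all }u\ne v .
\end{equation}
In each of the two remaining cases we find a set $J$ violating~\eqref{e:LJ}.

\smallskip\noindent\emph{Case} (I). Fix an ordering $\tau_0$ of $c_0$. If $\tau\in\Lambda^k$ has distinct entries, forming the set $c$, put $\theta(\tau)=\alpha_cx\in\pi_{c_0}$, where $x\in G$ maps $\tau$ to $\tau_0$. By (I), this does not depend on $x$. Give $\theta$ one extra value on all tuples with a repeated entry. Then $H$ preserves $\theta$, and $L_J$ preserves $\theta$ on the tuples meeting $J$. The orderings of any $k$-set give each part of $\pi_{c_0}$ equally often, so each value of $\theta$ is taken on at most a third of $\Lambda^k$.

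Say that a pair $(i,\tau)$ \emph{distinguishes} $u$ and $v$ if substituting $u$ and $v$ for the $i$th entry of $\tau$ gives different values of $\theta$. The proportion $\delta(u,v)$ of pairs which do so is an $H$-invariant pseudometric. Two independent random tuples have different values of $\theta$ with probability at least $2/3$. Changing one into the other an entry at a time, we see that the average of $\delta$ is at least $2/(3k)$. By~\eqref{e:metric}, $\delta(u,v)\ge1/(k\lambda)$ for $u\ne v$.

Since $N^2\exp(-\sqrt N/(k\lambda))<1$, there are $\lceil\sqrt N\rceil$ pairs $(i,\tau)$ which between them distinguish any two points. Let $J$ be the set of entries of these tuples. An element of $L_J$ cannot map any $u$ to a different point $v$. So $L_J=1$, contrary to~\eqref{e:LJ}.

\smallskip\noindent\emph{Case} (III). Extend $\alpha_c$ to a partition $\rho_c$ of $\Lambda$ by making the points of $c$ singleton cells. Let $p(u,v)$ be the proportion of colours $c$ for which $u$ and $v$ lie in the same cell of $\rho_c$. Then $1-p$ is an $H$-invariant pseudometric with average at least $1/2$. By~\eqref{e:metric}, $1-p(u,v)\ge2/\lambda$ for $u\ne v$. As $k/N\le1/\lambda$, the cell of a random $\rho_c$ through $u$ has size $b$ and misses $v$ with probability at least $1/\lambda$.

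Let $p^*$ be the maximum of $p(u,v)$ over $u\ne v$. Sample $\lceil\lambda^{10}\rceil$ colours independently, and let $J_0$ be their union. If $J\supseteq J_0$, then $L_J$ preserves each sampled $\rho_c$.

Suppose first that $p^*\le(b-1)/(2\lambda^2)$. For $u\ne v$, let $U(u,v)$ be the set of points other than $u$ which lie, for some sampled colour, in a cell containing $u$ and missing $v$. If $U$ is any set of fewer than $\lambda$ points other than $u$, then Markov's inequality shows that the cell through $u$ contains $b-1$ points of $U$ with probability at most $1/(2\lambda)$. So, until $U(u,v)$ has at least $\lambda$ points, each new sample enlarges it with probability at least $1/(2\lambda)$. Dividing the sample into $\lceil\lambda\rceil$ runs of length at least $\lambda^2$, we get
\[
\Pr(|U(u,v)|<\lambda)\le\lceil\lambda\rceil e^{-\lambda/2}<N^{-2}.
\]
Fix a sample for which all the sets $U(u,v)$ have size at least $\lambda$. With positive probability, $\lceil3N(\log N)/\lambda\rceil$ random points meet all of them. Adjoin such points to $J_0$ to form $J$. Suppose that $y\in L_J$ maps $u$ to $v\ne u$. Then $y$ fixes a point of $U(u,v)$, and hence fixes a cell containing $u$ but not $v$, which is absurd. So $L_J=1$, contrary to~\eqref{e:LJ}.

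Suppose finally that $p^*>(b-1)/(2\lambda^2)$. Since $\sum_{v\ne u}p(u,v)\le b-1$, there are at most $4\lambda^2$ points $v\ne u$ with $p(u,v)\ge p^*/2$. As $H$ is transitive, $p$ takes at most $4\lambda^2$ values in $[p^*/2,p^*]$ on pairs of distinct points, one of them being $p^*$. So there is a number $\mu$ in this interval such that $|p(u,v)-\mu|\ge1/(32\lambda^4)$ for all $u\ne v$. The pairs with $p(u,v)>\mu$ form an $H$-invariant graph on $\Lambda$ which is neither null nor complete. By maximality, its stabiliser in $G$ is $H$.

Let $\hat p(u,v)$ be the proportion of sampled colours for which $u$ and $v$ lie in the same cell. By Hoeffding's inequality, $|\hat p(u,v)-p(u,v)|\ge1/(32\lambda^4)$ with probability at most $2\exp(-\lambda^2/512)<N^{-2}$. So for some sample, the graph consists exactly of the pairs with $\hat p(u,v)>\mu$. The group $L_{J_0}$ preserves $\hat p$, and therefore lies in $H$. Mar\'oti's bound now contradicts~\eqref{e:LJ}.
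\end{proof}

\subsection{The classification and the counterexamples}

\begin{proof}[Proof of Theorem~$\ref{t:as}$]
By Propositions~\ref{p:lie} and~\ref{p:alt} and the Classification of Finite Simple Groups, only finitely many almost simple primitive groups have a primitive frame on which the socle is transitive. Let $n_0$ exceed all their degrees. For $n\ge n_0$, the socle fixes every member of every primitive frame. The theorem now follows from Propositions~\ref{p:frame} and~\ref{p:irr}.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{c:as}$]
If $T_\alpha$ is maximal in $T$, there is no irredundant class; this gives (a). In (b), suppose that $G$ fails the road closure property. Then the $2$-group $G/T$ acts primitively on a frame, which therefore has two members. These are non-trivial partitions, preserved by a subgroup of index $2$. The converse is~\cite[Theorem~1.4(c)]{road}.
\end{proof}

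\paragraph{Remark} If $T_\alpha$ is a parabolic subgroup, then so are its overgroups in $T$, and $H$ permutes them through symmetries of the Dynkin diagram. The irredundant classes then come from duality ($m=2$) or triality ($m=3$), as the conjecture predicts. In Theorem~\ref{t:false}(b) the stabiliser is not parabolic. That example was suggested by the finite quotients of Kantor's $2$-adic building of type $\tilde D_4$~\cite{kantor}.

\begin{proof}[Proof of Theorem~$\ref{t:false}$]
In (a), the group $P$ is primitive, perfect and non-basic. So $T\wr P$ is perfect and is primitive in its diagonal action, and Theorem~\ref{t:diag} applies.

For (b), let $T=\PO^+(8,p)$, defined by the form $x_1^2+\cdots+x_8^2$. Reducing the derived groups of the Weyl groups $W(D_8)<W(E_8)$ modulo $p$, and factoring out $\pm1$, we obtain subgroups
\[
H_0=2^6:\mathrm{AGL}(3,2)\ <\ P_2=2^6:A_8\ <\ R=\Omega^+(8,2)\ <\ T .
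\]
Here $H_0$ is the subgroup called $N_4$ by Kleidman~\cite[Section~3.4]{kleidman}. By the main theorem of that paper, there is an extension $G=T.3$ by a triality automorphism in which $H=N_G(H_0)$ is maximal, with $H\cap T=H_0$. The group $G$ has no subgroup of index $2$. By~\cite[Theorem~1.1]{bps}, a Cartesian power structure preserved by a transitive simple group has just two coordinates. So $G$ is basic on the cosets of $H$.

The subgroup $H_0$ has odd index in $R$, and is a parabolic subgroup of $R$ with Levi factor $\mathrm{PSL}(3,2)$. It lies in two maximal parabolic subgroups $P_2$ and $P_3$ of $R$, both perfect of shape $2^6:A_8$. Put $U=O_2(H_0)$ and $E_i=O_2(P_i)$. Then $U/U'$ is the direct sum of the two absolutely irreducible $3$-dimensional modules $E_2/U'$ and $E_3/U'$ over $\mathrm{GF}(2)$. It therefore has at most three irreducible submodules, and these are permuted by $H/H_0\cong C_3$. Now $H$ does not normalise $E_2$, since $\langle H,P_2\rangle=G$. Hence $E_3=E_2^h$ for some $h\in H$.

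The preimage of $E_2$ is the group of all sign changes of determinant $1$, so $N_T(E_2)$ consists of images of signed permutation matrices. Thus every perfect subgroup of $N_T(E_2)$ lies in $P_2$. It follows that $P_3=P_2^h$. So the $H$-orbit of $P_2$ is $\{P_1,P_2,P_3\}$, for a third subgroup $P_1$.

Let $M_i$ be generated by the two $P_j$ with $j\ne i$, so that $M_1=R$. If $P_1\le R$, then $H$ normalises $R$ and $H<HR<G$, which is impossible. As $P_1\le M_2\cap M_3$, the subgroups $M_1,M_2,M_3$ form an irredundant class. By Propositions~\ref{p:frame} and~\ref{p:irr}, $G$ fails the road closure property.
\end{proof}

\section{Idempotent generated semigroups}\label{s:semi}

\begin{proof}[Proof of Theorem~$\ref{t:semi}$]
By~\cite[Theorem~1.3]{road}, (a) is equivalent to the road closure property. So is (c), by the O'Nan--Scott theorem and Theorems~\ref{t:affine}, \ref{t:diag} and~\ref{t:as}. Taking $l=n$ shows that (a) implies (b). It remains to prove that (b) fails if $G$ has a frame.

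Let $2\le l\le n$, and let $c$ be the colour of $\{\alpha,\beta\}$. Choose an $l$-set $\Delta$ containing $\alpha$ and $\beta$. Let $t\in\PT_{2,l}(\Omega)$ map $\Delta\cap\alpha_c$ and $\Delta\setminus\alpha_c$ to the two ends of an edge of $\Gamma$ whose colour is not $c$.

Consider any element of rank $2$ in $\langle G,t\rangle\setminus G$. Its image is an edge of $\Gamma$, and its kernel, as a partition of its domain, is a $G$-translate of the kernel of $t$. The edges of $\Gamma$ which are transversals for this kernel all have the same colour, and we call it the colour of the kernel. For an idempotent, kernel and image have the same colour. If a product of idempotents has rank $2$, then the image of each factor is a transversal for the kernel of the next. So the kernel and image of the product also have the same colour. This is false for $t$, so $t$ is not a product of idempotents.
\end{proof}

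\section{Problems}

We know of no almost simple group for which the conclusion of Theorem~\ref{t:as} fails.

\begin{problem}
Is there an almost simple primitive group whose socle is transitive on a frame? If not, the condition $n\ge n_0$ can be dropped throughout.
\end{problem}

The next problem concerns only the novelty maximal subgroups of groups of Lie type.

\begin{problem}
Determine the almost simple primitive groups which have an irredundant class but no imprimitive subgroup of index $2$. Must the socle be $\PO^+(8,q)$?
\end{problem}

Theorem~\ref{t:semi} identifies the primitive groups which can occur in the rank $2$ case of the idempotent generation problem of~\cite{aabcs}. What is left is the analogue of the threshold studied there.

\begin{problem}
Let $G$ have the road closure property. For which $l$ is $\langle G,t\rangle\setminus G$ idempotent generated for every $t\in\PT_{2,l}(\Omega)$?
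\end{problem}

\end{document}
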